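\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{res}{Main result}
\newtheorem*{plan}{Plan}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{Tr}

\title{On the almost sure decay rate of stochastic transport equations:\\ eddy diffusivity and the Batchelor scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the long time behaviour of a scalar with diffusivity $\kappa\geq 0$, advected by a divergence free noise with It\^o--Stratonovich corrector $\nu\Delta$. On the sphere of dimension $d\geq 3$, for every isotropic noise, the top Lyapunov exponent is at least that of the heat equation with diffusivity $\nu+\kappa$. This yields the Batchelor scale conjecture for all non-rigid isotropic noises, smooth or rough, with constants depending only on $d$. In Galeati's scaling limit the bound is attained, uniformly in $\kappa$. The lower bound and the limit are also proved on the torus for a class of noises containing the von K\'arm\'an spectrum. For noises with finitely many Fourier modes, a non-sharp uniform bound is obtained in every dimension $d\geq 2$.
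\end{abstract}

\section{Introduction}

Let $M$ be the unit sphere $\Sp^d$ or the torus $\TT^d=\RR^d/(2\pi\ZZ^d)$. This paper concerns mean zero solutions of
\begin{equation}\label{STE}\tag{STE}
\diff u=\kappa\Delta u\diff t+\circ\diff W\cdot\nabla u,\qquad W(t,x)=\sum_n\sigma_n(x)B_n(t).
\end{equation}
Here $\kappa\geq0$, the $B_n$ are independent real Brownian motions, and the $\sigma_n$ are smooth divergence free vector fields such that
\begin{equation}\label{nu}
\sum_n\sigma_n(x)\otimes\sigma_n(x)=2\nu I\qquad\forall\,x\in M.
\end{equation}
The constant $\nu>0$ is the \emph{eddy diffusivity}. The mean $\bar u=\EE u$ solves
\begin{equation}\label{heat}
\partial_t\bar u=(\nu+\kappa)\Delta\bar u ,
\end{equation}
so for generic data it decays at the rate $\mu_1(\nu+\kappa)$, where $\mu_1$ is the first positive eigenvalue of $-\Delta$.

Galeati \cite{Gal} proved, on the torus and for $\kappa=0$, that if the noise moves to high frequencies with $\nu$ fixed, then $u$ itself converges weakly to $\bar u$ on bounded time intervals; see \cite{FGL} for rates and \cite{Hua} for manifolds. We ask whether \eqref{heat} also gives the rate at which a typical realization decays as $t\to\infty$. This does not follow from the convergence on bounded intervals, since $\bar u$ soon becomes smaller than the error. Nor does the mean bound a typical realization from below, as the example $\exp(\beta B_t-\beta^2t/2)$ shows.

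The question contains a well known problem on passive scalars. For $\kappa>0$ the energy balance gives
\begin{equation}\label{scale}
\lambda:=\lim_{t\to\infty}\frac1t\log|u_t|_{L^2}=-\kappa\lim_{t\to\infty}\frac1t\int_0^t\frac{|\nabla u_s|^2_{L^2}}{|u_s|^2_{L^2}}\diff s .
\end{equation}
The \emph{Batchelor scale conjecture} \cite{Bat,MD}, in the form given in \cite{HPRY,CC}, asserts that in a chaotic flow $\lambda$ stays between two negative constants as $\kappa\to0$. Equivalently, the filaments of the scalar have width of order $\sqrt\kappa$.

Uniform upper bounds on $\lambda$ are known for flows solving the stochastic Navier--Stokes equations \cite{BBP} and for transport noise \cite{GY,LTZ}. Lower bounds are harder. For Navier--Stokes flows, \cite{HPRY} bounds the top exponent below by $-C\kappa^{-q}$, $q>3$. The first uniform bound is due to R.~and D.~Chemnitz \cite{CC}. They proved $\lambda\geq-\mu_1(\nu+\kappa)$ for the two noises made of the lowest Fourier modes of $\TT^2$ and $\TT^3$, using the fact that only neighbouring modes then interact. Further white-in-time flows on $\TT^2$ are the subject of the recent preprint \cite{Sta}. Our results are, informally, the following.

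\begin{res}
Let $d\geq3$. Let $W$ be any isotropic noise on $\Sp^d$, or a noise with slowly varying spectrum on $\TT^d$. Suppose that $u_0$ is not orthogonal to the first eigenspace of $-\Delta$. Then for every $\kappa>0$
\[
\lambda\geq-\mu_1(\nu+\kappa)\qquad\PP\text{-a.s.}
\]
In the scaling limit $\lambda+\mu_1(\nu+\kappa)\to0$, uniformly in $\kappa$. For $\kappa=0$ both statements hold for the decay rate of the lowest modes of $u$.
\end{res}

The precise statements are Theorems \ref{thm1} and \ref{thm2}. We add some comments.

\begin{itemize}
\item[i)] On the sphere nothing is assumed on the spectrum beyond $\nu<\infty$. The noise may have finitely many modes, or be analytic, lacunary, or rough as in Kraichnan's model. If it has no component along the rigid rotations, we obtain
\[
-d(\nu+\kappa)\leq\lambda\leq-d\kappa-c_d\,\nu .
\]

\item[ii)] In the scaling limit the time average in \eqref{scale} equals $(1+o(1))\,\mu_1(\nu+\kappa)/\kappa$, however small $\kappa$ is. Thus the Batchelor scale is identified together with its constant. We know of no earlier evaluation of the almost sure rate which is uniform in $\kappa$.

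\item[iii)] As in \cite{CC}, we apply It\^o's formula to the logarithm of the lowest modes. This gives a lower bound if no single direction carries more than half of the variance of their martingale part. The new point is a geometric reason for this property, valid for interactions of any range in frequency. A small scale structure of $u$ acts on the large scales through velocities orthogonal to $\nabla u$, and there are $d-1$ such directions. On the sphere this observation is exact. On the torus it holds up to errors, which a subelliptic estimate absorbs.

\item[iv)] We do not settle arbitrary spectra on the torus or in dimension two. Theorem \ref{thm3} treats all noises of \cite{Gal} with finitely many modes, for $d\geq2$, with a larger constant. In view of \cite{Sta}, we claim no priority for its two-dimensional case.
\end{itemize}

\begin{plan}
Section \ref{sec2} describes the noises and the solutions. Section \ref{sec3} states the main theorems and proves the lower bounds, and Section \ref{sec4} proves the upper bounds. Section \ref{sec5} deals with dimension two and with finitely many modes.
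\end{plan}

\section{Preliminaries}\label{sec2}

\subsection{Notations}

The volume of $M$ is normalized to one. We write $L^2_0$ for the real, mean zero, square integrable functions, and $\langle\cdot,\cdot\rangle$, $|\cdot|_{L^2}$ for the scalar product and the norm. Unless stated otherwise, $c,C>0$ depend only on $d$. For two vectors, $|a\wedge b|^2=|a|^2|b|^2-(a\cdot b)^2$.

On $\TT^d$ we write $u=\sum_ku_ke^{ik\cdot x}$, and $P_k$ is the orthogonal projection on $k^\perp$. On $\Sp^d$ we write $u=\sum_\ell u^{(\ell)}$, where $u^{(\ell)}$ is a spherical harmonic of degree $\ell$, with eigenvalue $\mu_\ell=\ell(\ell+d-1)$.

A \emph{window} is a finite dimensional subspace $E\subset L^2_0$ spanned by eigenfunctions of $-\Delta$. We denote by $\Pi_E$ the orthogonal projection on $E$ and by $\mu_E$ the largest eigenvalue in $E$. The first eigenspace is $E_1$, with projection $\Pi$. Its eigenvalue is $\mu_1=1$ on $\TT^d$ and $\mu_1=d$ on $\Sp^d$.

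\subsection{The noises}

\textbf{The sphere.} We identify vector fields with $1$-forms. The divergence free fields are the orthogonal sum of eigenspaces $\mathcal V_\ell$, $\ell\geq1$, of the Hodge Laplacian $\Delta_H\geq0$, with eigenvalues $\mu_\ell+d-2$. The space $\mathcal V_1$ consists of the rigid rotations. An \emph{isotropic noise} is obtained by taking as $\{\sigma_n\}$ the union over $\ell$ of orthonormal bases of $\mathcal V_\ell$, multiplied by constants $\theta_\ell$. Then \eqref{nu} holds with
\begin{equation}\label{S}\tag{S}
\nu=\sum_{\ell\geq1}\nu_\ell\in(0,\infty),\qquad\nu_\ell=\frac{\theta_\ell^2\dim\mathcal V_\ell}{2d}.
\end{equation}
These are all the divergence free noises with continuous, $O(d+1)$-invariant covariance; see \cite{Rai} and \cite[Section 9]{LJR}.

We use one formula from these references. Let $x,y$ be at distance $r\in(0,\pi)$, and let $\tau$ be the unit tangent of the geodesic from $x$ to $y$. Then
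\begin{equation}\label{long}
\sum_n(\sigma_n\cdot\tau)(x)\,(\sigma_n\cdot\tau)(y)=2\sum_\ell\nu_\ell\,g_\ell(r),\qquad g_\ell(r)=\frac{C_{\ell-1}^{(d+1)/2}(\cos r)}{C_{\ell-1}^{(d+1)/2}(1)},
\end{equation}
where $C^\alpha_j$ are the Gegenbauer polynomials.

\medskip
\noindent\textbf{The torus.} We use the noise of \cite{Gal}. Let $\{\theta_k\}_{k\neq0}$ be real numbers such that
\begin{equation}\label{T1}\tag{T1}
0<\sum_k\theta_k^2<\infty,\qquad\theta\text{ is invariant under permutations and sign changes of coordinates.}
\end{equation}
The $\sigma_n$ are the fields $2\theta_k\,a\cos(k\cdot x)$ and $2\theta_k\,a\sin(k\cdot x)$, with one $k$ from each pair $\pm k$ and $a$ in an orthonormal basis of $k^\perp$. Then \eqref{nu} holds with $\nu=\frac{d-1}d\sum_k\theta_k^2$, and for every vector field $F$
\begin{equation}\label{cov}
\sum_n|\langle F,\sigma_n\rangle|^2=2\sum_m\theta_m^2|P_mF_m|^2 .
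\end{equation}
We say that the spectrum is \emph{$\varepsilon$-slowly varying} if, for some $\psi\in C^2(\RR^d)$,
\begin{equation}\label{T2}\tag{T2}
\theta_k=|k|\,e^{-\psi(k)},\qquad|\nabla\psi(\xi)|^2+|D^2\psi(\xi)|\leq\frac{\varepsilon}{1+|\xi|}\quad\forall\,\xi\in\RR^d.
\end{equation}
Such spectra arise by shrinking the correlation length. Fix a radial $\Psi\in C^2(\RR^d)$ such that $(1+|\xi|)(|\nabla\Psi|^2+|D^2\Psi|)$ is bounded and $|\xi|^2e^{-2\Psi}$ is integrable. Set
\begin{equation}\label{family}
\theta^N_k=c_N\,|k|\,e^{-\Psi(k/N)},
\end{equation}
where $c_N$ is chosen so that the eddy diffusivity is $\nu$. Then \eqref{T2} holds with $\varepsilon=O(1/N)$. Also $\sup_k\theta_k^N\to0$, so this is one of the scaling limits of \cite{Gal}. Examples are
\[
(\theta_k^N)^2=c_N^2|k|^2\big(1+|k|^2/N^2\big)^{-d/2-1-\alpha},\qquad\alpha>0,
\]
which is the von K\'arm\'an spectrum when $d=3$ and $\alpha=1/3$, and the $C^\infty$ noise given by $\Psi(\xi)=(1+|\xi|^2)^{1/4}$.

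\subsection{Energy solutions and their exponents}

We fix a probability space with a normal filtration $\{\mathcal F_t\}$, for which the $B_n$ are Brownian motions.

\begin{definition}
Let $u_0\in L^2_0$ be deterministic. An \textbf{energy solution} of \eqref{STE} is an adapted, weakly continuous, $L^2_0$-valued process such that $\PP$-a.s. $|u_t|_{L^2}\leq|u_0|_{L^2}$ for all $t$ and, for all smooth $\varphi$,
\begin{equation}\label{weak}
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+(\nu+\kappa)\int_0^t\langle u_s,\Delta\varphi\rangle\diff s-\sum_n\int_0^t\langle u_s,\sigma_n\cdot\nabla\varphi\rangle\diff B_n(s).
\end{equation}
\end{definition}

For $\kappa=0$, existence follows from the Galerkin scheme of \cite[Section 4.1]{Gal}, which works equally with spherical harmonics. For $\kappa>0$ the equation is coercive, and the variational theory \cite[Chapter 4]{PR} gives a solution with
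\begin{equation}\label{energy}
|u_t|^2_{L^2}+2\kappa\int_0^t|\nabla u_s|^2_{L^2}\diff s=|u_0|^2_{L^2}.
\end{equation}
Uniqueness holds for all $\kappa\geq0$; the argument is recalled in the proof of Lemma \ref{upper}.

For a window $E$ we set
\[
\lambda_E=\limsup_{t\to\infty}\frac1t\log|\Pi_Eu_t|_{L^2}.
\]

\begin{lemma}\label{met}
If $\kappa>0$, then $\lambda=\lim_{t\to\infty}t^{-1}\log|u_t|_{L^2}$ exists $\PP$-a.s. in $[-\infty,0]$, and $\lambda\geq\lambda_E$ for every window $E$.
\end{lemma}

\begin{proof}
Solve the equation for the elements of an eigenbasis. By linearity and \eqref{energy}, these solutions extend a.s. to contractions $S_t$ of $L^2_0$. For every $v$, the norm $|S_tv|_{L^2}$ is non-increasing and $2\kappa\int_0^1|\nabla S_tv|^2_{L^2}\diff t\leq|v|^2_{L^2}$. If $v_j\rightharpoonup0$, then $S_tv_j\rightharpoonup0$ for each $t$, and the gradient bound gives
\[
|S_1v_j|^2_{L^2}\leq\int_0^1|S_tv_j|^2_{L^2}\diff t\to0.
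\]
Hence $S_1$ is compact. By uniqueness, the solution at an integer time is obtained by applying to $u_0$ a product of independent copies of $S_1$.

Ruelle's multiplicative ergodic theorem \cite{Rue} states that for a stationary product of compact operators on a separable Hilbert space, with integrable $\log^+$ of the norm, a.s. every vector has an exponential growth rate in $[-\infty,\infty)$. Monotonicity extends the limit to real times. The last claim is clear.
\end{proof}

For $\kappa=0$ the energy may be conserved, and we \emph{define} $\lambda:=\lambda_{E_1}$.

\section{Statement of the main results and proof of the lower bound}\label{sec3}

\begin{theorem}\label{thm1}
For every $d\geq3$ there are $\varepsilon_d,c_d>0$ with the following property. Let $W$ be a noise on $\Sp^d$ satisfying \eqref{S}, or a noise on $\TT^d$ satisfying \eqref{T1} and \eqref{T2} with $\varepsilon\leq\varepsilon_d$. Let $\kappa\geq0$.
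\begin{itemize}
\item[i)] If $\Pi u_0\neq0$, then
\begin{equation}\label{Elog}
\EE\log|\Pi u_t|_{L^2}\geq\log|\Pi u_0|_{L^2}-\mu_1(\nu+\kappa)t\qquad\forall\,t\geq0,
\end{equation}
and
\begin{equation}\label{lower}
\lambda\geq-\mu_1(\nu+\kappa)\qquad\PP\text{-a.s.}
\end{equation}
\item[ii)] If no coefficient $\theta$ vanishes, as is the case under \eqref{T2}, then \eqref{lower} holds for every $u_0\neq0$.
\item[iii)] On the sphere, $\lambda\leq-d\kappa-c_d(\nu-\nu_1)$ $\PP$-a.s., for every $u_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\geq3$ and $\nu>0$. Let $W^N$ be either isotropic noises on $\Sp^d$ with eddy diffusivity $\nu$ such that $\theta^N_\ell\to0$ for each $\ell$, or the noises \eqref{family} on $\TT^d$. There are deterministic numbers $\delta_N\to0$ and $N_0$, depending only on the noises, such that for all $N\geq N_0$, all $\kappa\geq0$ and all $u_0$ with $\Pi u_0\neq0$,
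\[
-\mu_1(\nu+\kappa)\leq\lambda\leq-\mu_1(\nu+\kappa)+\delta_N\qquad\PP\text{-a.s.}
\]
On the torus this holds for every $u_0\neq0$.
\end{theorem}

In this section we prove parts i) and ii) of Theorem \ref{thm1}. They imply the lower bound in Theorem \ref{thm2}.

\subsection{A criterion}

Given a window $E$ and $u\in L^2_0$, define a quadratic form on $E$ by
\[
Q_u(\varphi)=\sum_n\langle u,\sigma_n\cdot\nabla\varphi\rangle^2 .
\]
By \eqref{nu}, $Q_u(\varphi)\leq2\nu|u|^2_{L^2}|\nabla\varphi|^2_{L^2}$. By \eqref{weak}, $Q_{u_t}$ is the instantaneous covariance of the martingale part of $\Pi_Eu_t$. The next lemma is a general form of the strategy of \cite{CC}.

\begin{lemma}\label{crit}
Suppose that, for every $u\in L^2_0$ with $\Pi_Eu\neq0$,
\begin{equation}\label{K}\tag{K}
\tr Q_u\geq2\,Q_u\big(\Pi_Eu/|\Pi_Eu|_{L^2}\big).
\end{equation}
Let $X_t=\Pi_Eu_t$ and $a=\mu_E(\nu+\kappa)$. Then $\lambda_E\geq-a$ a.s. on the event that $X$ is not identically zero. If $X_0\neq0$, then $\EE\log|X_t|_{L^2}\geq\log|X_0|_{L^2}-at$.
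\end{lemma}

\begin{proof}
We omit the subscript $L^2$. As long as $X\neq0$, It\^o's formula shows that $\log|X|$ has drift
\[
-(\nu+\kappa)\frac{|\nabla X|^2}{|X|^2}+\frac{\tr Q_u-2Q_u(X/|X|)}{2|X|^2}\geq-a .
\]
Set $Y_t=\log|X_t|+at$, so that $Y_t\leq\log|u_0|+at$. Fix $s\geq0$, $\delta>0$ and an event $A\in\mathcal F_s$ on which $|X_s|\geq\delta$. For $\eta<\delta$ let $\tau_\eta=\inf\{t\geq s:|X_t|\leq\eta\}$. Up to this time the martingale part of $Y$ has bounded variance per unit time. Hence
\[
\EE[Y_{t\wedge\tau_\eta}1_A]\geq\EE[Y_s1_A]\qquad\forall\,t\geq s .
\]
In view of the upper bound on $Y$, the quantity $\PP(A\cap\{\tau_\eta\leq t\})\log(1/\eta)$ stays bounded as $\eta\to0$. So, a.s. on $A$, $X$ does not vanish after time $s$. Fatou's lemma then gives $\EE[Y_t1_A]\geq\EE[Y_s1_A]$. With $s=0$ this is the last claim.

Let $L=\limsup_jj^{-1}\log|X_j|$ along the integers, so that $L\leq\lambda_E\leq0$. By Fatou's lemma again, $\EE[L1_A]\geq-a\PP(A)$. Letting $\delta\to0$, this holds for every $A\in\mathcal F_s$ contained in $G_s=\{X_s\neq0\}$.

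The events $G_s$ increase with $s$, up to null sets. For fixed $s_0$, the variable $(L+a)1_{G_{s_0}}$ is therefore integrable, and has non-negative integral over every event of the algebra $\bigcup_s\mathcal F_s$. It is measurable for the $\sigma$-algebra generated by these events, hence it is a.s. non-negative. We conclude by taking the union over rational $s_0$.
\end{proof}

\subsection{The key inequality on the sphere}

\begin{lemma}\label{sphere}
Let $d\geq2$ and $E=E_1$. For every isotropic noise, every $u\in L^2_0$ and every $\varphi\in E_1$ of norm one,
\[
(d-1)\,Q_u(\varphi)\leq\tr Q_u=(d^2-1)\sum_{\ell\geq1}\frac{\theta_\ell^2\,\mu_\ell}{\mu_\ell+d-2}\,|u^{(\ell)}|^2_{L^2}.
\]
\end{lemma}

\begin{proof}
The elements of $E_1$ are restrictions of linear functions, so their Hessian is $-\varphi$ times the metric. Let $v$ be a spherical harmonic of degree $\ell$. The product rule for $\Delta_H=\nabla^*\nabla+\mathrm{Ric}$ gives
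\begin{align*}
\Delta_H(v\diff\varphi)&=(\mu_\ell+d)\,v\diff\varphi-2\nabla_{\nabla v}\diff\varphi=(\mu_\ell+d)\,v\diff\varphi+2\varphi\diff v\\
&=(\mu_\ell+d-2)\,v\diff\varphi+2\diff(\varphi v).
\end{align*}
The orthogonal projection $P$ on divergence free fields commutes with $\Delta_H$ and annihilates exact forms. Thus $\omega=P(v\diff\varphi)$ belongs to $\mathcal V_\ell$. Since $\omega$ is divergence free and $\diff\omega=\diff v\wedge\diff\varphi$,
\[
(\mu_\ell+d-2)|\omega|^2_{L^2}=\langle\Delta_H\omega,\omega\rangle=\int|\nabla v\wedge\nabla\varphi|^2 .
\]
It follows that the component of $u\nabla\varphi$ in $\mathcal V_\ell$ is $P(u^{(\ell)}\nabla\varphi)$, and that
\begin{equation}\label{wedge}
Q_u(\varphi)=\sum_{\ell\geq1}\frac{\theta_\ell^2}{\mu_\ell+d-2}\int|\nabla u^{(\ell)}\wedge\nabla\varphi|^2 .
\end{equation}
An orthonormal basis of $E_1$ is $\varphi_i=\sqrt{d+1}\,x_i$, $1\leq i\leq d+1$. For every tangent vector $w$,
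\[
\sum_i|w\wedge\nabla\varphi_i|^2=(d+1)(d-1)|w|^2,\qquad|w\wedge\nabla\varphi|^2\leq(d+1)|w|^2 .
\]
Inserting these relations in \eqref{wedge} gives the result.
\end{proof}

\subsection{The key inequality on the torus}

On the torus \eqref{wedge} holds only approximately, and for $d=3$ the pointwise inequality leaves no room for errors. The room is provided by the following estimate, an instance of H\"ormander's commutator argument \cite{Hor}. We write $\|v\|^2_{1/2}=\sum_l|l||v_l|^2$.

\begin{lemma}\label{sub}
Let $f=\sum_j\xi_j\sin x_j$ with $\xi\in\RR^d$, $|\xi|=1$. For every smooth $v\in L^2_0$,
\[
D(v):=\int\Big[(1-|\nabla f|^2)|\nabla v|^2+(\nabla f\cdot\nabla v)^2\Big]\geq c\,\|v\|^2_{1/2}.
\]
\end{lemma}

\begin{proof}
We have $1\geq1-|\nabla f|^2=\sum_j\xi_j^2\sin^2x_j\geq f^2/d$. So the vector fields $Z=\nabla f\cdot\nabla$ and $Y_j=f\partial_j$ satisfy $|Zv|_{L^2}+|Y_jv|_{L^2}\leq C\sqrt{D(v)}$. Moreover
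\begin{equation}\label{bracket}
\partial_jv=[Z,Y_j]v+(1-|\nabla f|^2)\partial_jv+f\,\nabla\partial_jf\cdot\nabla v,
\end{equation}
and the last two terms also have norm at most $C\sqrt{D(v)}$.

Let $R_j$ be the Fourier multiplier with symbol $il_j/|l|$, set to zero at $l=0$. This symbol changes by at most $C/(1+|l|)$ between neighbouring lattice points. If $T$ is $Z$ or $Y_j$, its coefficients are bounded trigonometric polynomials of degree one. Hence $[T,R_j]$ and $T+T^*$ have norm at most $C$ on $L^2$, and
\[
|T^*R_jv|_{L^2}\leq|Tv|_{L^2}+C|v|_{L^2}.
\]
Now pair \eqref{bracket} with $R_jv$, and use
\[
\langle[Z,Y_j]v,R_jv\rangle=\langle Y_jv,Z^*R_jv\rangle-\langle Zv,Y_j^*R_jv\rangle .
\]
We obtain
\[
\|v\|^2_{1/2}=\sum_j\langle\partial_jv,R_jv\rangle\leq C\big(D(v)+\sqrt{D(v)}\,|v|_{L^2}\big).
\]
Since $v$ has mean zero, $|v|_{L^2}\leq\|v\|_{1/2}$, and Young's inequality concludes the proof.
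\end{proof}

\begin{lemma}\label{torus}
Let $d\geq3$ and $E=E_1$. There is $\varepsilon_d\in(0,1]$ such that, under \eqref{T1} and \eqref{T2} with $\varepsilon\leq\varepsilon_d$, for every $u\in L^2_0$ and every $\varphi\in E_1$ of norm one,
\[
\tr Q_u-2Q_u(\varphi)\geq c\sum_{l\neq0}\frac{\theta_l^2}{|l|}\,|u_l|^2 .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $u\in L^2_0$, so we may assume that $u$ is a trigonometric polynomial. Put $h_l=e^{-\psi(l)}$ and define $v\in L^2_0$ by $v_l=h_lu_l$. The sum in the statement is $\|v\|^2_{1/2}$. By \eqref{cov} and the identity $|m||P_mw|=|m\wedge w|$,
\[
Q_u(\varphi)=2\sum_mh_m^2\Big|\sum_{|k|=1}\varphi_k\,u_{m-k}\,m\wedge k\Big|^2 .
\]
We compare this form with
\[
\widetilde Q(\varphi)=2\sum_m\Big|\sum_{|k|=1}\varphi_k\,v_{m-k}\,m\wedge k\Big|^2=2\int|\nabla v\wedge\nabla\varphi|^2,
\]
where the second equality uses $m\wedge k=(m-k)\wedge k$.

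\emph{Step 1: the inequality for $\widetilde Q$.} The basis $\sqrt2\sin x_j$, $\sqrt2\cos x_j$ of $E_1$ gives
\[
\tr\widetilde Q=4(d-1)|\nabla v|^2_{L^2}\geq8|\nabla v|^2_{L^2}.
\]
After a translation, $\varphi=\sqrt2f$ with $f$ as in Lemma \ref{sub}. Then $2\widetilde Q(\varphi)=8\int|\nabla v\wedge\nabla f|^2$, and so
\begin{equation}\label{flat}
\tr\widetilde Q-2\widetilde Q(\varphi)\geq8D(v)\geq c\|v\|^2_{1/2}.
\end{equation}

\emph{Step 2: comparison.} Expanding the squares,
\[
Q_u(\varphi)-\widetilde Q(\varphi)=2\sum_{k,k',m}\varphi_k\overline{\varphi_{k'}}\,v_l\overline{v_{l'}}\,(r-1)\,b,
\]
where
\[
l=m-k,\qquad l'=m-k',\qquad r=\frac{h_m^2}{h_lh_{l'}},\qquad b=(m\wedge k)\cdot(m\wedge k').
\]
Only $l,l'\neq0$ contribute. Consider the involution
\[
(k,k',m)\mapsto(-k',-k,m^*),\qquad m^*=m-k-k'.
\]
It preserves $l$ and $l'$. As $\varphi$ is real, it also preserves $\varphi_k\overline{\varphi_{k'}}$. Denote by $r^*$, $b^*$ the transformed values of $r$, $b$. In the sum we may then replace $2(r-1)b$ with
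\begin{equation}\label{sym}
(r-1)b+(r^*-1)b^*=(r+r^*-2)\,b+(r^*-1)(b^*-b).
\end{equation}
Clearly $|b|\leq C|l|^2$ and $|b^*-b|\leq C|l|$. Let $\delta=(\varepsilon/|l|)^{1/2}\leq1$. The points $l,l',m,m^*$ are within distance two of each other, so \eqref{T2} gives $|\log r|+|\log r^*|\leq C\delta$. Since $l+l'=m+m^*$, it also gives
\[
|\log r+\log r^*|=2\,|\psi(l)+\psi(l')-\psi(m)-\psi(m^*)|\leq C\delta^2 .
\]
Hence $|r^*-1|\leq C\delta$ and $|r+r^*-2|\leq C\delta^2$. The modulus of \eqref{sym} is thus at most $C(\delta^2|l|^2+\delta|l|)\leq C\sqrt\varepsilon\,|l|$. As $|l|$ and $|l'|$ are comparable, the Cauchy--Schwarz inequality yields
\[
|Q_u(\varphi)-\widetilde Q(\varphi)|\leq C\sqrt\varepsilon\,\|v\|^2_{1/2}.
\]
Summing over a basis gives the same bound for the traces. For small $\varepsilon$, these errors are absorbed by \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, i) and ii)]
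Since $d\geq3$, Lemmas \ref{sphere} and \ref{torus} show that \eqref{K} holds for $E_1$. Part i) follows from Lemmas \ref{crit} and \ref{met}.

If no coefficient vanishes, Lemmas \ref{sphere} and \ref{torus} also show that $\tr Q_u>0$ for $u\neq0$. On the event that $\Pi u_t=0$ for all $t$, the quadratic variation $\int_0^\infty\tr Q_{u_t}\diff t$ vanishes a.s. Then $u_t=0$ for almost every $t$, which by weak continuity is impossible if $u_0\neq0$. So this event is negligible, and Lemma \ref{crit} gives ii).
\end{proof}

\begin{remark}
On $\Sp^d$ with $d\geq4$, a lower bound holds at all times simultaneously. The process $e^{d(\nu+\kappa)t}\Pi u_t$ is a martingale. By It\^o's formula and Lemma \ref{sphere}, its norm raised to the power $3-d$ is a positive local supermartingale. Hence, if $\Pi u_0\neq0$ and $\delta\in(0,1)$,
\[
\PP\Big(|\Pi u_t|_{L^2}\geq\delta\,e^{-d(\nu+\kappa)t}|\Pi u_0|_{L^2}\quad\forall\,t\geq0\Big)\geq1-\delta^{d-3}.
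\]
\end{remark}

\section{Upper bounds and the scaling limit}\label{sec4}

The upper bounds come from second moments. We use the closed system of \cite[Section 4.2]{Gal} and its spectral gap, as in \cite{LTZ}. The gap is estimated through the two-point motion and a Hardy inequality, in the spirit of \cite{CDG,Row}. What we need in addition is its exact limit.

\subsection{The system for the averaged energies}

Decompose the complexification of $L^2_0$ into irreducible representations of the translations of $\TT^d$, or of $O(d+1)$. These are the single Fourier modes, or the spaces of harmonics of a given degree, and they are pairwise inequivalent. Denote their projections by $\pi_i$, their dimensions by $n_i$ and their eigenvalues by $\mu_i$. With $A_n=\sigma_n\cdot\nabla$, set
\[
w_{ij}=\sum_n\|\pi_iA_n\pi_j\|^2_{HS}.
\]
Since $A_n$ is skew-symmetric, $w_{ij}=w_{ji}$. By \eqref{nu}, $\sum_jw_{ij}=2\nu\mu_in_i$. Define
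\[
\mathcal E(f)=\frac12\sum_{i,j}w_{ij}(f_i-f_j)^2,\qquad\gamma=\inf\Big\{\mathcal E(f):f\text{ finitely supported},\ \sum_in_if_i^2=1\Big\}.
\]

\begin{lemma}\label{upper}
For all $\kappa\geq0$ and $u_0\in L^2_0$, we have $\lambda\leq-\kappa\mu_1-\gamma/2$ $\PP$-a.s.
\end{lemma}

\begin{proof}
The bounded quadratic form $u\mapsto\sum_n|\pi_iA_nu|^2_{L^2}$ is invariant under the group. By Schur's lemma it equals $\sum_jw_{ij}n_j^{-1}|\pi_ju|^2_{L^2}$. So, by It\^o's formula, $y_i(t)=n_i^{-1}\EE|\pi_iu_t|^2_{L^2}$ solves
\begin{equation}\label{ode}
\dot y_i=-(Hy)_i,\qquad(Hy)_i=2(\nu+\kappa)\mu_iy_i-\frac1{n_i}\sum_jw_{ij}y_j .
\end{equation}
Moreover $y(t)$ is bounded in the space $\ell^2(n)$ with weights $n_i$.

Bounded solutions of \eqref{ode} in $\ell^2(n)$ are unique. Indeed, let $z\in\ell^2(n)$ be the Laplace transform at $p>0$ of such a solution with zero initial datum. Then $pz+Hz=0$ componentwise. At an index where $|z_i|$ is maximal this gives $p|z_i|\leq0$, so $z=0$. Applied to the difference of two energy solutions, this also proves their uniqueness.

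On finitely supported sequences, $H$ is a symmetric operator in $\ell^2(n)$, bounded below by $\Gamma:=\gamma+2\kappa\mu_1$. The semigroup of its Friedrichs extension provides a bounded solution of \eqref{ode}, which must be $y$. Therefore
\begin{equation}\label{modes}
\EE|\pi_iu_t|^2_{L^2}\leq\sqrt{n_i}\,e^{-\Gamma t}|u_0|^2_{L^2}.
\end{equation}
If $\kappa>0$, choose $K$ with $2\kappa K>\Gamma$. By \eqref{energy},
\[
\frac{\diff}{\diff t}\EE|u_t|^2_{L^2}\leq-2\kappa K\,\EE|u_t|^2_{L^2}+2\kappa K\sum_{\mu_i\leq K}\EE|\pi_iu_t|^2_{L^2},
\]
so that $\EE\sup_{s\geq t}|u_s|^2_{L^2}=\EE|u_t|^2_{L^2}=O(e^{-\Gamma t})$. If $\kappa=0$, then \eqref{modes} and Doob's inequality for the martingale $e^{\nu\mu_1t}\Pi u_t$ give $\EE\sup_{s\in[t,t+1]}|\Pi u_s|^2_{L^2}=O(e^{-\Gamma t})$. In both cases the Borel--Cantelli lemma yields $\lambda\leq-\Gamma/2$.
\end{proof}

\subsection{The spectral gap}

For finitely supported $f$, let $F(x,y)$ be the smooth kernel of the operator $\sum_if_i\pi_i$. The commutator of $A_n$ with this operator has kernel $\sigma_n(x)\cdot\nabla_xF+\sigma_n(y)\cdot\nabla_yF$. Computing its Hilbert--Schmidt norm, we get
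\[
\mathcal E(f)=\frac12\sum_n\iint|\sigma_n(x)\cdot\nabla_xF+\sigma_n(y)\cdot\nabla_yF|^2 .
\]
The kernel depends only on $x-y$ on the torus, and on the distance $r$ on the sphere. We fix $y$, taking $y=0$ on the torus, and regard $F$ as a function on $M$. It has mean zero, and $|F|^2_{L^2}=\sum_in_if_i^2$. Using \eqref{long} on the sphere, we find $\mathcal E(f)=\int\mathsf a\,\nabla F\cdot\nabla\overline F$, where
\begin{equation}\label{a}
\mathsf a=2\sum_k\theta_k^2(1-\cos k\cdot x)P_k\quad\text{on }\TT^d,\qquad\mathsf a=2\sum_\ell\nu_\ell(1-g_\ell(r))\,I\quad\text{on }\Sp^d .
\end{equation}

Let $\Sigma=\{0\}$ on the torus and $\Sigma=\{y,-y\}$ on the sphere, and let $\rho$ be the distance from $\Sigma$. Apply Hardy's inequality $\int_{\RR^d}|G|^2\leq\frac4{d^2}\int_{\RR^d}|x|^2|\nabla G|^2$ to a cutoff of $F$ in normal coordinates. For smooth $F$ and $0<\delta\leq1$ this gives
\begin{equation}\label{hardy}
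\int_{\rho<\delta}|F|^2\leq C\int_{\rho<\delta}\rho^2|\nabla F|^2+C\int_{\delta/2<\rho<\delta}|F|^2 .
\end{equation}

\begin{lemma}\label{gap}
Consider noises $W^N$ with eddy diffusivity $\nu$, whose coefficients \eqref{a} satisfy:
\begin{itemize}
\item[a)] $\mathsf a_N\to2\nu I$ locally uniformly on $M\setminus\Sigma$;
\item[b)] for every $K$ there is $\delta>0$ such that $\mathsf a_N\geq K\rho^2I$ on $\{\rho<\delta\}$ for all large $N$.
\end{itemize}
Then $\liminf_N\gamma_N\geq2\nu\mu_1$.
\end{lemma}

\begin{proof}
Let $F_N$ be smooth, with mean zero and norm one, and suppose that along a subsequence $\int\mathsf a_N\nabla F_N\cdot\nabla\overline{F_N}\to\beta<\infty$. We must show that $\beta\geq2\nu\mu_1$.

By a) and Rellich's theorem, a further subsequence converges to some $F$, weakly in $H^1_{loc}(M\setminus\Sigma)$ and strongly in $L^2_{loc}(M\setminus\Sigma)$. We have $|F|_{L^2}\leq1$ and $2\nu\int|\nabla F|^2\leq\beta$. Points are removable for $H^1$ when $d\geq2$, so $F\in H^1(M)$. By b) and \eqref{hardy}, for every $K$ and all sufficiently small $\delta$,
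\[
\limsup_N\int_{\rho<\delta}|F_N|^2\leq\frac{C\beta}K+C\int_{\rho<\delta}|F|^2 .
\]
Thus no mass concentrates on $\Sigma$, and $F_N\to F$ in $L^2(M)$. So $F$ has mean zero and norm one, and Poincar\'e's inequality gives $\beta\geq2\nu\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, iii) and of Theorem \ref{thm2}]
\emph{The sphere.} The Laplace integral for Gegenbauer polynomials \cite[Section 4.10]{Sze} reads
\[
g_\ell(r)=\int_0^\pi(\cos r+i\sin r\cos\phi)^{\ell-1}\,\mathsf p(\diff\phi),
\]
where $\mathsf p$ is the probability measure proportional to $\sin^d\phi\diff\phi$. Hence
\[
|g_\ell(r)|\leq\int_0^\pi\exp\Big(-\frac{\ell-1}2\sin^2r\,\sin^2\phi\Big)\,\mathsf p(\diff\phi).
\]
So $g_\ell\to0$ locally uniformly on $(0,\pi)$ as $\ell\to\infty$, and
\begin{equation}\label{geg}
1-g_\ell\geq c\min\{1,(\ell-1)\rho^2\}.
\end{equation}
In particular $\mathsf a\geq c(\nu-\nu_1)\rho^2I$. Subtract from $F$ its average on the connected set $\{\rho>1/2\}$. Poincar\'e's inequality on that set and \eqref{hardy} with $\delta=1$ then show that $|F|^2_{L^2}\leq C\int\rho^2|\nabla F|^2$ for $F$ of mean zero. Thus $\gamma\geq c(\nu-\nu_1)$, and Lemma \ref{upper} gives Theorem \ref{thm1}, iii).

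In the setting of Theorem \ref{thm2}, $\sum_{\ell>L}\nu^N_\ell\to\nu$ for each $L$. So a) follows from $g_\ell\to0$, and b) follows from \eqref{geg}.

\emph{The torus.} Here the constants may depend on $\Psi$ and $\nu$. Write
\[
(\theta^N_k)^2P_k=b_NN^{-d}G(k/N),\qquad G(\xi)=(|\xi|^2I-\xi\otimes\xi)\,e^{-2\Psi(\xi)} .
\]
Since $\nabla\Psi$ is bounded, the supremum of $|G|+|\nabla G|$ on the unit ball around $\xi$ is an integrable function of $\xi$. So the Riemann sums of $G$ converge, and $b_N$ has a positive finite limit. A summation by parts, in the direction of the largest coordinate of $x\in[-\pi,\pi]^d$, gives
\[
|\mathsf a_N(x)-2\nu I|\leq\frac C{N|x|}.
\]
This proves a). It also shows that $\mathsf a_N\geq\nu I$ for $|x|\geq R/N$, with $R$ independent of $N$.

For $|x|\leq R/N$, keep in \eqref{a} only the modes $|k|\leq N/R$, for which $1-\cos k\cdot x\geq(k\cdot x)^2/3$. The integral $\int_{|\xi|\leq1/R}(\xi\cdot e)^2G(\xi)\diff\xi$ is positive definite, uniformly over unit vectors $e$, and so are its Riemann sums for large $N$. Altogether $\mathsf a_N\geq c\min\{1,N^2|x|^2\}I$, which implies b).

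In both cases Lemma \ref{gap} applies. By Lemma \ref{upper}, the upper bound in Theorem \ref{thm2} holds with $\delta_N=(\nu\mu_1-\gamma_N/2)_+$, which depends neither on $\kappa$ nor on $u_0$.
\end{proof}

\section{The case $d=2$ and noises with finitely many modes}\label{sec5}

In dimension two, condition \eqref{K} can fail for $E_1$. On $\Sp^2$, take a noise with a single active degree $\ell\geq2$, and $u=x_3+\mathrm{Re}(x_1+ix_2)^\ell$. For the unit vector $\varphi$ proportional to $x_3$, formula \eqref{wedge} gives
\[
\frac{Q_u(\varphi)}{\tr Q_u}=\frac{\ell^2}{\ell(\ell+1)}>\frac12 .
\]
We do not know whether Theorems \ref{thm1} and \ref{thm2} remain true for $d=2$. On the torus, however, a noise with finitely many modes always satisfies \eqref{K} for a larger window.

\begin{theorem}\label{thm3}
Let $d\geq2$, and let $\theta$ satisfy \eqref{T1} and have finite support $S$. Set
\[
N=\max_{m\in S}|m|,\qquad R=dN+\sum_{m\in S}|m| .
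\]
There is a window $E$ with $\mu_E\leq R^2$ such that, for every $\kappa\geq0$ and every $u_0\neq0$,
\[
\lambda_E\geq-R^2(\nu+\kappa)\qquad\PP\text{-a.s.}
\]
In particular $\lambda\geq-R^2(\nu+\kappa)$ for all $\kappa>0$.
\end{theorem}

\begin{proof}
Let $E$ consist of the functions in $L^2_0$ with frequencies in
\[
\mathcal K=\Big\{k+\sum_{m\in S}\epsilon_m\,m:\ k\in\ZZ^d,\ |k|\leq dN,\ \epsilon_m\in\{0,1\}\Big\}.
\]
This set is symmetric and lies in the ball of radius $R$. By changing the value of $\epsilon_m$, we see that
\begin{equation}\label{zono}
k\in\mathcal K,\ m\in S\quad\Longrightarrow\quad k+m\in\mathcal K\ \text{ or }\ k-m\in\mathcal K .
\end{equation}

We first verify \eqref{K}. Let $X=\Pi_Eu$. Since $\langle X,\sigma_n\cdot\nabla X\rangle=0$, we have $Q_u(X)=Q_{u-X}(X)$. Setting $\mathcal K_m=\{k\in\mathcal K:m-k\notin\mathcal K\}$, formula \eqref{cov} gives
\[
Q_u(X)=2\sum_{m\in S}\theta_m^2\Big|\sum_{k\in\mathcal K_m}X_k\,u_{m-k}\,P_mk\Big|^2,\qquad\tr Q_u=2\sum_{m\in S}\theta_m^2\sum_{k\in\mathcal K}|u_{m-k}|^2|P_mk|^2 .
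\]
By \eqref{zono}, the sets $\mathcal K_m$ and $-\mathcal K_m$ are disjoint. As $X$ is real, it follows that $\sum_{k\in\mathcal K_m}|X_k|^2\leq\frac12|X|^2_{L^2}$. The Cauchy--Schwarz inequality now gives \eqref{K}.

By Lemma \ref{crit}, it remains to show that a.s. the process $\Pi_Eu$ is not identically zero. The quadratic variation of the $k$-th Fourier coefficient grows at the rate $2\sum_m\theta_m^2|P_mk|^2|u_{k-m}|^2$. So, a.s., if this coefficient vanishes identically, then so does the coefficient at $k\pm m$, for every $m\in S$ with $P_mk\neq0$. Call such a step from $k$ to $k\pm m$ \emph{allowed}. Since $u_0\neq0$, it suffices to reach every nonzero frequency from $\mathcal K$ by allowed steps.

By the symmetry in \eqref{T1}, $S$ contains linearly independent vectors $m_1,\dots,m_d$. Each coset of the lattice they generate has a point $\sum_jt_jm_j$ with $t_j\in(0,1]$, and this point belongs to $\mathcal K\setminus\{0\}$. As $d\geq2$, any two nonzero points of the coset are joined by steps $\pm m_j$ avoiding the origin. If a step from $k$ to $k\pm m_j$ is not allowed, then both points lie on $\RR m_j\setminus\{0\}$. It can then be replaced by the three allowed steps $m_i$, $\pm m_j$, $-m_i$, with $i\neq j$.
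\end{proof}

For radial $\theta$, \cite{LTZ} shows that $\lambda$ is bounded above by a negative constant independent of $\kappa>0$. Together with Theorem \ref{thm3}, this gives the Batchelor scale conjecture for every radial noise with finitely many modes, in every dimension $d\geq2$. The constant $R^2$ is not uniform along the scaling limit. Whether Theorem \ref{thm2} holds for such noises on the torus, as it does on the sphere for $d\geq3$, remains open.

\end{document}
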